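\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A leave-one-out proof for Curie--Weiss models]{A leave-one-out proof of the Berry--Esseen bounds for Curie--Weiss models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eichelsbacher and L\"owe proved Berry--Esseen bounds for the total magnetization in Curie--Weiss models whose spins are bounded and satisfy the GHS inequality. The rate is $n^{-1/2}$ at high temperature and $n^{-1/k}$ at a critical point of type $k$. We give a short, self-contained proof. It rests on the fact that one spin minus the mean of the other spins is orthogonal to every function of the magnetization. A single computation then treats high, critical and size-dependent temperatures together. No exchangeable pair, concentration inequality, Lebowitz inequality or Hubbard--Stratonovich transformation is needed. The Wasserstein bounds for unbounded spins follow in the same way.
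\end{abstract}

\maketitle

\section{Introduction and main result}

Curie--Weiss models are the basic mean-field models of a ferromagnet. At inverse temperature $\beta>0$ the spins $X_1,\dots,X_n$ have the joint law
\begin{equation}\label{model}
dP_{n,\beta}(x)\ \propto\ \exp\Bigl(\frac{\beta}{2n}(x_1+\dots+x_n)^2\Bigr)\prod_{i=1}^n d\varrho(x_i),
\end{equation}
and one studies the {\it total magnetization} $S_n=X_1+\dots+X_n$. Throughout, $\varrho$ is a symmetric probability measure with $\int e^{\lambda x^2}d\varrho(x)<\infty$ for all $\lambda$. It is scaled to have variance one, so that the critical value of $\beta$ is one. We also assume the {\it Griffiths--Hurst--Sherman (GHS) inequality}
\begin{equation}\label{GHS}
\phi'''(t)\le 0\quad\text{for } t\ge0,\qquad\text{where}\quad \phi(t):=\log\int e^{tx}\,d\varrho(x).
\end{equation}

The fluctuations of $S_n$ are governed by $r(t):=t-\phi'(t)$. This function is odd, analytic, and convex on $[0,\infty)$, with $r(0)=r'(0)=0$. It does not vanish identically, since $\varrho$ is not Gaussian. Hence $r>0$ on $(0,\infty)$, and
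\begin{equation}\label{type}
r(t)=\kappa\,t^{2k-1}q(t)
\end{equation}
with an integer $k\ge2$, a number $\kappa>0$, and an even, analytic, strictly positive function $q$ with $q(0)=1$. In the language of Ellis and Newman \cite{EN}, the function $G(s)=\beta s^2/2-\phi(\beta s)$ has its unique minimum at $\alpha=0$ when $\beta\le1$. This minimum is of {\it type} $1$ for $\beta<1$, and of type $k$ and {\it strength} $\mu=(2k-1)!\,\kappa$ for $\beta=1$. We reserve the letter $k$ for the type at $\beta=1$.

All limit laws below belong to one family. Let $Z_{A,B}$ be a random variable with density proportional to
\[
\exp\Bigl(-\frac{A x^2}{2}-\frac{Bx^{2k}}{2k}\Bigr).
\]
By \cite{SG,EN}, $S_n/\sqrt n$ converges in law to the Gaussian variable $Z_{1-\beta,0}$ if $\beta<1$, and $S_n/n^{1-1/(2k)}$ converges to $Z_{0,\kappa}$ if $\beta=1$. Eichelsbacher and L\"owe \cite{EL} obtained rates of convergence in the Kolmogorov distance $\dK(W,Z):=\sup_z|P(W\le z)-P(Z\le z)|$. Our purpose is to give a simpler proof of their theorems, which we now state.

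\subsection{The classical Curie--Weiss model}
For $\varrho=\frac12(\delta_{-1}+\delta_1)$ we have $\phi'=\tanh$, $k=2$ and $\kappa=1/3$.

\begin{theorem}[classical model]\label{classical}
Let $\varrho=\frac12(\delta_{-1}+\delta_1)$. If $0<\beta<1$, then
\[
\dK\bigl(S_n/\sqrt n,\ Z_{1-\beta,0}\bigr)\le C(\beta)\,n^{-1/2}.
\]
If $\beta=1+\gamma/\sqrt n>0$ with $\gamma\in\R$, and in particular if $\beta=1$, then
\[
\dK\bigl(S_n/n^{3/4},\ Z_{-\gamma,1/3}\bigr)\le C(\gamma)\,n^{-1/2}.
\]
\end{theorem}

\subsection{General single-spin distributions}
For general $\varrho$, the approximating laws in \cite{EL} are adjusted to the moments of the rescaled magnetization $W$. Put
\[
c_W:=A\,\E W^2+B\,\E W^{2k},\qquad \widehat Z_{A,B}:=Z_{A/c_W,\,B/c_W}.
\]
Thus $\widehat Z_{A,0}$ has law $N(0,\E W^2)$, and $\widehat Z_{0,B}$ has density proportional to $\exp(-x^{2k}/(2k\,\E W^{2k}))$. We treat the fixed and the adjusted law together by bounding
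\[
\Delta(A,B):=\dK(W,Z_{A,B})+\dK(W,\widehat Z_{A,B}).
\]
The second term is omitted if $c_W\le0$. This can only happen in part (2) below, for $\gamma>0$ and finitely many $n$.

\begin{theorem}[main result]\label{main}
Let $\varrho$ satisfy \eqref{GHS} and have bounded support.
\begin{enumerate}
\item If $0<\beta<1$ and $W=S_n/\sqrt n$, then
\[
\Delta(1-\beta,0)\le C(\varrho,\beta)\,n^{-1/2}.
\]
\item If $\beta=1+\gamma n^{-1+1/k}>0$ with $\gamma\in\R$, and $W=S_n/n^{1-1/(2k)}$, then
\[
\Delta(-\gamma,\kappa)\le C(\varrho,\gamma)\,n^{-1/k}.
\]
\item If $\beta>0$ and $W=S_n/n^{1-1/(2k)}$, then
\[
\Delta(0,\kappa)\le C(\varrho)\bigl(n^{-1/k}+n^{1-1/k}|\beta-1|\bigr).
\]
\item If $0<\beta<1$ and $W=\sqrt{(1-\beta)/n}\;S_n$, then
\[
\Delta(1,0)\le C(\varrho)\Bigl(\frac1{\sqrt n}+\frac1{n(1-\beta)}+\frac1{n^{k-1}(1-\beta)^k}\Bigr).
\]
\end{enumerate}
\end{theorem}

For $\beta=\beta_n$, the bound in (3) tends to zero if $|\beta_n-1|\ll n^{-1+1/k}$, and it is $\Oh(n^{-1/k})$ if $|\beta_n-1|=\Oh(1/n)$. The bound in (4) tends to zero if $1-\beta_n\gg n^{-1+1/k}$, and it is $\Oh(n^{-1/2})$ if $1-\beta_n\gg n^{-1/2+1/(2k)}$.

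For unbounded spins, \cite{EL} uses the measure $\widehat P_{n,\beta}$ in which the exponent in \eqref{model} is replaced by $\frac\beta n\sum_{i<j}x_ix_j$.

\begin{theorem}[Wasserstein bounds]\label{wass}
Let $\varrho$ satisfy \eqref{GHS}, let the spins have law $\widehat P_{n,\beta}$, and let $h$ be Lipschitz. If $0<\beta<1$ and $W=S_n/\sqrt n$, then
\[
|\E h(W)-\E h(Z_{1-\beta,0})|\le C(\varrho,\beta)\,\|h'\|_\infty\, n^{-1/2}.
\]
If $\beta=1$ and $W=S_n/n^{1-1/(2k)}$, then
\[
|\E h(W)-\E h(Z_{0,\kappa})|\le C(\varrho)\,\|h'\|_\infty\, n^{-1/k}.
\]
Both bounds also hold with $\widehat Z$ in place of $Z$.
\end{theorem}

\begin{remark}
In the numbering of the 2009 preprint of \cite{EL}, Theorem \ref{main} contains Theorems 1.2--1.4, 1.7 and 1.8, and Theorem \ref{wass} contains Theorem 1.10. We read ``absolute constant'' there as a constant independent of $n$, and we have corrected three slips in the statements. Part (3) of Theorems 1.4 and 1.8 requires $\beta_n<1$. In Theorem 1.4(3) the limit of the normalized sum is $N(0,1)$. In Theorem 1.8(1) the coefficient of $\E W^{2k}$ in $c_W$ must be $\mu/(2k-1)!$, as in Theorem 4.7 of that paper, and not $\mu/(2k)!$; otherwise $c_W$ does not tend to one.
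\end{remark}

\begin{remark}
Several other proofs are known. Chatterjee and Shao \cite{CS} treated the classical critical case independently of \cite{EL}, also with an exchangeable pair. That method was extended to unbounded spins by Shao and Zhang \cite{SZ}, with critical rate $n^{-1/(2k)}$. Shao, Zhang and Zhang \cite{SZZ} recover the rate $n^{-1/k}$ for bounded symmetric spins at $\beta=1$, together with moderate deviations. Sharp bounds for the relevant Stein equations are given in \cite{RS,E}. For spins $\pm1$ there are also approaches by mod-Gaussian convergence \cite{MN}, by Laplace's method \cite{CP}, and by a de Finetti representation combined with the Berry--Esseen theorem for independent summands \cite{BBE}. The proof below uses none of these results, and no limit theorem.
\end{remark}

Section 2 proves an approximation theorem for sums of exchangeable random variables. Section 3 checks its two hypotheses for \eqref{model}, which gives Theorems \ref{classical} and \ref{main}. Section 4 deals with unbounded spins, and Section 5 lists two examples. The appendix contains the one elementary estimate that we need for the Stein equation.

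\section{Stein's method with one spin left out}

In \cite{EL} a random spin is resampled, and the first two moments of the increment are computed conditionally on $W$. The second moment involves $\frac1n\sum_i X_i^2$, which in general is not a function of $W$. Its fluctuations have to be controlled separately, and this is where Lebowitz' inequality enters. We condition instead on the mean of all spins but one. The two conditional moments are then explicit integrals over a single spin.

Leaving out a summand goes back to Stein \cite{S}; for spin systems it is the cavity method, which Chatterjee \cite{C} combined with Stein's method. The form of identity \eqref{id} and the idea of conditioning on a variable close to $W$ appear in Chen and R\"ollin \cite{CR}, and \eqref{id} is a relative of zero biasing \cite{GR}. The Stein equation is that of \cite{SDHR}. Testing with monomials and shifting the half-line, in Steps 1 and 3 below, are devices used in \cite{CS}. What we add is the choice \eqref{def}, which makes the identity exact and its weight nonnegative by exchangeability alone.

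Let $n\ge2$ and $a\ge1$, and let $X_1,\dots,X_n$ be exchangeable with all moments finite. Define
\begin{equation}\label{def}
M:=\frac{X_1+\dots+X_{n-1}}{n-1},\qquad D:=X_n-M,\qquad U:=\frac{nM}{a},
\end{equation}
so that $W:=S_n/a=U+D/a$. With $\theta$ uniform on $[0,1]$ and independent of the $X_i$, put
\[
U^*:=U+\theta D/a,\qquad b:=-a\,\E[D\,|\,U],\qquad v:=\E[D^2\,|\,U].
\]

\begin{lemma}\label{identity}
If $f$ is locally Lipschitz and $f'$ grows at most polynomially, then
\begin{equation}\label{id}
\E[b\,f(U)]=\E[D^2f'(U^*)].
\end{equation}
\end{lemma}

\begin{proof}
By exchangeability $\E[X_if(W)]$ does not depend on $i$, so $\E[Df(W)]=0$. Now insert $f(W)=f(U)+\frac Da\int_0^1f'(U+uD/a)\,du$.
\end{proof}

Fix $k\ge2$ and $K\ge1$. In this section $C$ and the constants in $\Oh(\cdot)$ depend only on $k$ and $K$. Call $(A,B)$ {\it $K$-admissible} if
\[
|A|\le K,\qquad 0\le B\le K,\qquad \max(A,B)\ge1/K.
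\]
For such a pair write $Z:=Z_{A,B}$ and $g(x):=Ax+Bx^{2k-1}$. Whether $A\ge1/K$ or $B\ge1/K$, we have
\begin{equation}\label{coercive}
x\,g(x)\ge x^2/K-C\qquad\text{for all }x\in\R.
\end{equation}
Crude polynomial bounds for the Stein equation will be enough. They are proved in the appendix.

\begin{lemma}\label{solution}
Let $(A,B)$ be $K$-admissible. The density of $Z$ is bounded by $C$. If $h$ is measurable and $|h(x)|\le1+|x|$, then the equation
\[
f'-gf=\bar h,\qquad \bar h:=h-\E h(Z),
\]
has a locally Lipschitz solution with $|f(x)|+|(gf)'(x)|\le C(1+|x|)^{4k}$.
\end{lemma}

\begin{theorem}\label{abstract}
Let $X_1,\dots,X_n$ be exchangeable with $|X_i|\le K$, let $(A,B)$ be $K$-admissible, and let $\eps\ge1/a$. Assume that almost surely
\begin{gather}
|b-g(U)|+|v-1|\le K\eps\,(1+|U|)^{2k+1},\tag{H1}\label{H1}\\
U\,b\ge U^2/K-K.\tag{H2}\label{H2}
\end{gather}
Then $|c_W-1|\le C\eps$ and $\Delta(A,B)\le C\eps$.
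\end{theorem}

\begin{proof}
{\it Step 1: moments.} Take $f(x)=x^{2j+1}$ in \eqref{id}, where $j\ge0$. By \eqref{H2} and $|D|\le2K$,
\begin{equation}\label{moments}
K^{-1}\,\E U^{2j+2}-K\,\E U^{2j}\le(2j+1)\,\E[D^2(U^*)^{2j}]\le C_j\bigl(1+\E U^{2j}\bigr).
\end{equation}
By induction, each moment of $U$ is bounded in terms of its order and $K$. In particular $\E|v-1|=\Oh(\eps)$ by \eqref{H1}.

{\it Step 2: the Stein equation.} Let $h$ and $f$ be as in Lemma \ref{solution}. By \eqref{id} and the definition of $v$,
\begin{equation}\label{key}
\begin{split}
\E[D^2\,\bar h(U^*)]&=\E[b\,f(U)]-\E[D^2(gf)(U^*)]\\
&=\E\bigl[(b-v\,g(U))f(U)\bigr]+\E\bigl[D^2\bigl((gf)(U)-(gf)(U^*)\bigr)\bigr]=\Oh(\eps).
\end{split}
\end{equation}
Indeed, by \eqref{H1}, Lemma \ref{solution} and $|U^*-U|\le|D|/a$, both integrands are bounded by $\eps$ times a fixed polynomial in $|U|$ and $|D|$.

{\it Step 3: half-lines.} Let $F$ be the distribution function of $Z$. Since $\E D^2=1+\Oh(\eps)$, the choice $h=1_{(-\infty,z]}$ in \eqref{key} gives $\E[D^21_{\{U^*\le z\}}]=F(z)+\Oh(\eps)$, uniformly in $z$. Both $W$ and $U^*$ lie within $\delta:=2K/a$ of $U$. Therefore
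\begin{align*}
P(W\le z-2\delta)\le P(U\le z-\delta)&\le\E[D^21_{\{U\le z-\delta\}}]+\E|v-1|\\
&\le\E[D^21_{\{U^*\le z\}}]+\E|v-1|\le F(z)+C\eps.
\end{align*}
In the same way $P(W\le z+2\delta)\ge F(z)-C\eps$. As $F'\le C$ and $\delta\le2K\eps$, we obtain $\dK(W,Z)\le C\eps$.

{\it Step 4: the adjusted law.} By Step 1, \eqref{H1}, and \eqref{id} with $f(x)=x$,
\[
c_W=\E[Wg(W)]=\E[Ug(U)]+\Oh(\eps)=\E[Ub]+\Oh(\eps)=\E v+\Oh(\eps)=1+\Oh(\eps).
\]
If $|c_W-1|\le\frac12$, the pair $(A/c_W,B/c_W)$ thus satisfies the hypotheses with a larger $K$, and Step 3 gives $\dK(W,\widehat Z_{A,B})\le C\eps$. Otherwise $\eps\ge1/C$ and the bound is trivial.
\end{proof}

\section{Berry--Esseen bounds for the Curie--Weiss models}

Let $\varrho$ have bounded support and let the spins have the exchangeable law \eqref{model}. We leave the scale $a$ free and put
\[
A_n:=\frac{(1-\beta)a^2}{n},\qquad B_n:=\frac{\kappa\,a^{2k}}{n^{2k-1}},\qquad \eta:=\frac{a^2}{n^2}.
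\]
Note that $M=aU/n$, so $M^2=\eta U^2$.

\begin{lemma}\label{verify}
Let $n\ge2$, $1\le a\le n$ and $0<\beta\le K$, and let $(A_n,B_n)$ and $(A,B)$ be $K$-admissible. Then \eqref{H1} and \eqref{H2} hold with
\begin{equation}\label{eps}
\eps:=1/a+\eta+|A-A_n|+|B-B_n|
\end{equation}
and with $K$ replaced by a constant depending only on $\varrho$ and $K$.
\end{lemma}

\begin{proof}
Given the other spins, $X_n$ has a law proportional to $e^{tx+sx^2}d\varrho(x)$, where
\[
t=\beta(1-1/n)M,\qquad s=\beta/(2n).
\]
Here $M$, $t$ and $s$ are bounded. The first two moments $m_1,m_2$ of this law are smooth functions of $(t,s)$. Since $\varrho$ is symmetric, $m_1$ is odd in $t$ and $m_2$ is even in $t$. Hence $m_1=\phi'(t)+\Oh(|t|s)$ and $m_2=1+\Oh(t^2+s)$. For $b=a(M-m_1)$ and $v=m_2-2Mm_1+M^2$ this yields
\[
b=a\bigl(M-\phi'(\beta M)\bigr)+\Oh(a|M|/n),\qquad v=1+\Oh(M^2+1/n).
\]
By the mean value theorem, $M-\phi'(\beta M)=(1-\beta)M\phi''(\xi)+r(M)$ for some $\xi$ between $M$ and $\beta M$. With \eqref{type} we arrive at
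\begin{equation}\label{drift}
b=A_n\,\phi''(\xi)\,U+B_n\,q(M)\,U^{2k-1}+\Oh(\eta|U|).
\end{equation}

The functions $\phi''$ and $q$ are smooth and even, and they equal $1$ at the origin. So $\phi''(\xi)$ and $q(M)$ are $1+\Oh(\eta U^2)$. Together with $1/n\le1/a$ this proves \eqref{H1}.

Both functions are also strictly positive, so $\phi''(\xi)$ and $q(M)$ lie between two positive constants. Thus $(A_n\phi''(\xi),B_nq(M))$ is $C$-admissible for every spin configuration. Multiply \eqref{drift} by $U$ and apply \eqref{coercive}. The error $\Oh(\eta U^2)=\Oh(M^2)$ is bounded, and \eqref{H2} follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{classical} and \ref{main}]
Since $\Delta\le2$, we may assume that $n\ge2$, that $n^{1-1/k}|\beta-1|\le1$ in part (3), and that $n^{k-1}(1-\beta)^k\ge1$ in part (4). Then Lemma \ref{verify} applies to each row of the following table, with $K$ depending only on the parameters named in the theorem.
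\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
 & a & \eta & A_n & B_n & (A,B)\\ \hline
(1) & \sqrt n & n^{-1} & 1-\beta & \kappa n^{1-k} & (1-\beta,0)\\
(2) & n^{1-1/(2k)} & n^{-1/k} & -\gamma & \kappa & (-\gamma,\kappa)\\
(3) & n^{1-1/(2k)} & n^{-1/k} & (1-\beta)n^{1-1/k} & \kappa & (0,\kappa)\\
(4) & \sqrt{\frac n{1-\beta}} & \frac1{n(1-\beta)} & 1 & \frac{\kappa}{n^{k-1}(1-\beta)^{k}} & (1,0)
\end{array}
\]
Theorem \ref{abstract} gives $\Delta(A,B)\le C\eps$ with $\eps$ from \eqref{eps}. As $k\ge2$, we have $n^{1-k}\le n^{-1}$ and $n^{-1+1/(2k)}\le n^{-1/k}$, so these are the four bounds of Theorem \ref{main}. Theorem \ref{classical} is a special case of (1) and (2).
\end{proof}

\begin{remark}
The GHS inequality entered only through \eqref{type}. Theorem \ref{main} therefore holds for every symmetric $\varrho$ with bounded support and variance one such that $\phi'(t)<t$ for all $t>0$. This is the assumption made in \cite{SZZ} at $\beta=1$.
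\end{remark}

\section{Unbounded spins}

\begin{proof}[Proof of Theorem \ref{wass}]
We may take $n\ge2$. Choose $a$ and $(A,B)$ from row (1) of the table if $\beta<1$, and from row (2) with $\gamma=0$ if $\beta=1$. Let $\eps$ be given by \eqref{eps}. Constants now depend on $\varrho$ and $\beta$. For each $n$ the spins have all moments, because $\frac1n\sum_{i<j}x_ix_j\le\frac12\sum_ix_i^2$.

We first check \eqref{H1} and \eqref{H2}. The conditional law of $X_n$ is as in Lemma \ref{verify}, but with $s=0$. By \eqref{GHS} we have $0<\phi''\le1$. Hence $|\phi'(t)|\le|t|\le|M|$, the function $q$ is bounded, and $\phi''(x)$ and $q(x)$ are $1+\Oh(x^2)$ on the whole line. So \eqref{drift} remains valid, and $v=\phi''(t)+(M-\phi'(t))^2=1+\Oh(M^2)$. This gives \eqref{H1}. Next,
\[
Ub=nM\bigl(M-\phi'(t)\bigr)\ge nM\bigl(M-\phi'(\beta M)\bigr).
\]
For $\beta<1$ the right side is at least $(1-\beta)U^2$. For $\beta=1$, \eqref{type} and the convexity of $r$ on $[0,\infty)$ give a $c>0$ with
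\[
nM\,r(M)\ge c\,n\min(M^{2k},M^2)\ge c\min(U^{2k},U^2)\ge c\,(U^2-1).
\]
This gives \eqref{H2}.

We turn to the moments. Given $U$, the variable $X_n-\phi'(t)$ has log-Laplace transform $\phi(t+u)-\phi(t)-u\phi'(t)\le u^2/2$. Hence $\E[|D|^j\,|\,U]\le C_j(1+|M|^j)$ for all $j$. Since $M^2=\eta U^2$ and $\eta\le1$, inequality \eqref{moments} holds with the extra term $C_j\,\eta\,\E U^{2j+2}$ on the right. As $\eta\to0$, this term is absorbed by the left side for all but finitely many $n$. So each moment of $U$, and then of $D$, is bounded uniformly in $n$.

These moment bounds are all that was needed for \eqref{key} and for $c_W=1+\Oh(\eps)$. Normalize $h$ so that $h(0)=0$ and $\|h'\|_\infty\le1$. Then
\begin{align*}
\E\bar h(W)={}&\E[D^2\bar h(U^*)]+\E\bigl[D^2(h(U)-h(U^*))\bigr]\\
&+\E[(1-v)\bar h(U)]+\E[h(W)-h(U)],
\end{align*}
and each of the four terms is $\Oh(\eps)$. This is the claim for $Z$. Finally, $c_W$ is positive for every $n$ and equals $1+\Oh(\eps)$, so the same argument applies to the pair $(A/c_W,B/c_W)$.
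\end{proof}

\begin{remark}
The Wasserstein bounds in \cite{EL} carry a factor that is at least $\E|X_1|^3$. This factor is bounded away from zero, since $\E X_1^2=\E[\phi''(t)+\phi'(t)^2]\to1$. So those bounds follow from Theorem \ref{wass}.
\end{remark}

\section{Examples}

Both measures below satisfy \eqref{GHS}, see \cite{EMN}. To apply Theorem \ref{main} one only needs the first term of the Taylor series of $r$.

\begin{example}[three states]
For $\varrho=\frac23\delta_0+\frac16\delta_{-\sqrt3}+\frac16\delta_{\sqrt3}$ we find $r(t)=t^5/20+\Oh(t^7)$, so $k=3$. At $\beta=1$, the law of $S_n/n^{5/6}$ is within Kolmogorov distance $Cn^{-1/3}$ of the law with density proportional to $e^{-x^6/120}$.
\end{example}

\begin{example}[continuous spins]
For the uniform distribution on $[-\sqrt3,\sqrt3]$ we find $r(t)=t^3/5+\Oh(t^5)$, so $k=2$. At $\beta=1$, the law of $S_n/n^{3/4}$ is within Kolmogorov distance $Cn^{-1/2}$ of the law with density proportional to $e^{-x^4/20}$. (The preprint of \cite{EL} uses $k=4$ for this example.)
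\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{solution}]
The density $p$ of $Z$ is even and satisfies $p'=-gp$. By \eqref{coercive} there is an $x_0=x_0(k,K)$ such that $g\ge1$ on $[x_0,\infty)$, and $|g|\le C$ on $[0,x_0]$. Hence
\begin{equation}\label{ratio}
\frac{p(x+u)}{p(x)}=\exp\Bigl(-\int_x^{x+u}g(y)\,dy\Bigr)\le Ce^{-u}\qquad\text{for }x,u\ge0.
\end{equation}
Also $p(0)\le C$, because $p\ge e^{-2K}p(0)$ on $[0,1]$. Thus $p(x)\le Ce^{-|x|}$, and so $|\bar h(x)|\le C(1+|x|)$. The function
\[
f(x):=\frac1{p(x)}\int_{-\infty}^x\bar h(y)p(y)\,dy=-\frac1{p(x)}\int_x^\infty\bar h(y)p(y)\,dy
\]
is locally Lipschitz with derivative $gf+\bar h$. Apply \eqref{ratio} to the first integral if $x\le0$ and to the second if $x\ge0$. This gives $|f(x)|\le C\int_0^\infty(1+|x|+u)e^{-u}\,du\le C(1+|x|)$. The remaining bound follows from $(gf)'=(g'+g^2)f+g\bar h$.
\end{proof}

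\begin{thebibliography}{99}

\bibitem{BBE} Y. Barhoumi-Andr\'eani, M. Butzek and P. Eichelsbacher, \emph{A surrogate by exchangeability approach to the Curie--Weiss model}, arXiv:2305.06872.

\bibitem{CP} V. H. Can and V.-H. Pham, \emph{A Cram\'er type moderate deviation theorem for the critical Curie--Weiss model}, Electron. Commun. Probab. \textbf{22} (2017), 1--12.

\bibitem{C} S. Chatterjee, \emph{Spin glasses and Stein's method}, Probab. Theory Related Fields \textbf{148} (2010), 567--600.

\bibitem{CS} S. Chatterjee and Q.-M. Shao, \emph{Nonnormal approximation by Stein's method of exchangeable pairs with application to the Curie--Weiss model}, Ann. Appl. Probab. \textbf{21} (2011), 464--483.

\bibitem{CR} L. H. Y. Chen and A. R\"ollin, \emph{Stein couplings for normal approximation}, arXiv:1003.6039.

\bibitem{E} P. Eichelsbacher, \emph{Stein solution factors via Mills ratios: affine birth rates and symmetric potential distributions}, arXiv:2609.25380.

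\bibitem{EL} P. Eichelsbacher and M. L\"owe, \emph{Stein's method for dependent random variables occurring in statistical mechanics}, arXiv:0908.1909 (2009); Electron. J. Probab. \textbf{15} (2010), 962--988.

\bibitem{EMN} R. S. Ellis, J. L. Monroe and C. M. Newman, \emph{The GHS and other correlation inequalities for a class of even ferromagnets}, Comm. Math. Phys. \textbf{46} (1976), 167--182.

\bibitem{EN} R. S. Ellis and C. M. Newman, \emph{Limit theorems for sums of dependent random variables occurring in statistical mechanics}, Z. Wahrsch. Verw. Gebiete \textbf{44} (1978), 117--139.

\bibitem{GR} L. Goldstein and G. Reinert, \emph{Stein's method and the zero bias transformation with application to simple random sampling}, Ann. Appl. Probab. \textbf{7} (1997), 935--952.

\bibitem{MN} P.-L. M\'eliot and A. Nikeghbali, \emph{Mod-Gaussian convergence and its applications for models of statistical mechanics}, arXiv:1409.2849.

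\bibitem{RS} F. Rapin and Y. Swan, \emph{Representations of solutions to Stein equations and their derivatives over their support}, arXiv:2609.17881.

\bibitem{SZZ} Q.-M. Shao, M. Zhang and Z.-S. Zhang, \emph{Cram\'er-type moderate deviation theorems for nonnormal approximation}, arXiv:1809.07966.

\bibitem{SZ} Q.-M. Shao and Z.-S. Zhang, \emph{Berry--Esseen bounds of normal and non-normal approximation for unbounded exchangeable pairs}, arXiv:1710.01554.

\bibitem{SG} B. Simon and R. B. Griffiths, \emph{The $(\phi^4)_2$ field theory as a classical Ising model}, Comm. Math. Phys. \textbf{33} (1973), 145--164.

\bibitem{S} C. Stein, \emph{A bound for the error in the normal approximation to the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. II, 1972, 583--602.

\bibitem{SDHR} C. Stein, P. Diaconis, S. Holmes and G. Reinert, \emph{Use of exchangeable pairs in the analysis of simulations}, in: Stein's Method: Expository Lectures and Applications, IMS Lecture Notes Monogr. Ser. \textbf{46}, 2004, 1--26.

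\end{thebibliography}

\end{document}
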